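\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\defeq}{\stackrel{\rm def}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}

\begin{document}

\title[A sharper $q$-FKG inequality]
{A sharper $q$-FKG inequality, and all quadratic \\ $q$-inequalities for three monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a log-supermodular weight $\mu$ on a finite distributive lattice, write
$E(f)=\sum_x f(x)\mu(x)q^{\mathrm{rank}(x)}$. Bj\"orner showed that
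$$\Phi(g,h)=E(1)E(gh)-E(g)E(h)$$
has nonnegative coefficients when $g$ and $h$ are increasing. The analogous polynomial
$\Phi_w(g,h)$ for a weight $w\mu$ may have negative coefficients. We prove that for
increasing $g,h,k$ with values in $[0,1]$,
$$\Phi_g(h,k)^- +\Phi_{1-g}(h,k)^- +\Phi_h(g,k)^- +\Phi_{1-h}(g,k)^-\ \ll\ \Phi(g,h),$$
where both the negative parts and the inequality are taken coefficientwise.

Together with one companion inequality this is the last word for three functions: every
quadratic coefficientwise inequality among the eight polynomials
$E(ghk), E(gh(1-k)),\ldots$ is a consequence of the two. The method also gives the complete
list of such inequalities for monotone maps to a rooted tree with a top element added, and
it lifts Bj\"orner's inequality for $f$-vectors to a surjection of permutation modules.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $L$ is a finite distributive lattice and $\mu:L\to\R^+=[0,\infty)$ is
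{\em log-supermodular}, that is,
$$\mu(x)\mu(y)\le\mu(x\wedge y)\mu(x\vee y)\quad\mbox{for all }x,y\in L.$$
We also fix a function $r:L\to\N$ that is {\em modular}, meaning that
$r(x)+r(y)=r(x\wedge y)+r(x\vee y)$. The main example is the rank function. For
$f:L\to\R$ put
$$E(f)\defeq\sum_{x\in L}f(x)\,\mu(x)\,q^{r(x)}.$$
For real polynomials, $p\ll s$ says that no coefficient of $s-p$ is negative. Several functions
are {\em comonotone} if all are (weakly) increasing or all are decreasing.

Our starting point is a theorem of Bj\"orner \cite{Bj}. Its value at $q=1$ is the inequality of
Fortuin, Kasteleyn and Ginibre \cite{FKG}.

\begin{thm}[$q$-FKG inequality]\label{qfkg}
If $r$ is the rank function and $g,h:L\to\R^+$ are comonotone, then
$$E(g)\cdot E(h)\ \ll\ E(1)\cdot E(gh).$$
\end{thm}

Christofides \cite{Chr} extended this to a $q$-analogue of the four functions theorem of
Ahlswede and Daykin \cite{AD}, and Chan and Pak \cite{CP} allowed several modular functions
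in place of the rank. The inequality for complementary pairs behind these results goes back to
Reuter \cite{Reu} and Lov\'asz and Saks \cite{LS}. More recently there is a Schur positive
four functions theorem \cite{CCPS}, and the cases of equality are known \cite{CP2}.

All of these results compare one product with another. At $q=1$ it is known that three
increasing events obey further constraints. Kahn \cite{Kahn} found one that does not follow
from positive correlation. Gladkov \cite{Gla} proved a quadratic inequality for events with
equal pairwise intersections, and Gladkov and Zimin \cite{GZ} placed it in a larger family.
Lower bounds for the covariance on the cube in terms of influences, as in \cite{Tal,CLL}, form
a separate line of work.

Here we add an explicit nonnegative term to the left side of Theorem \ref{qfkg}, with no new
hypothesis on $L$ or $\mu$. The term depends on a third monotone function, which can be chosen
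freely. This and a companion inequality are proved in Section 2. In Section 3 we show that the
two imply {\em all} quadratic coefficientwise inequalities for three monotone functions, and
that they do not follow by adding up the earlier ones.

Section 4 contains consequences for simplicial complexes. Section 5 treats maps to trees, where
the complete list can again be found, and shows that the simplest extension of the result of
Section 3 fails for five or more functions.

\section{A sharper $q$-FKG inequality}

For $p=\sum c_nq^n$ let $p^-\defeq\sum\max(-c_n,0)\,q^n$. Write $\bar g\defeq 1-g$, and
$$\Phi_w(g,h)\defeq E(w)E(wgh)-E(wg)E(wh),\qquad \Phi\defeq\Phi_1 .$$
Given $g_1,g_2,g_3:L\to[0,1]$ and $\{i,j,k\}=\{1,2,3\}$, define
$$D_{i,1}\defeq\Phi_{g_i}(g_j,g_k),\qquad D_{i,0}\defeq\Phi_{\bar g_i}(g_j,g_k),\qquad
N_i\defeq D_{i,0}^-+D_{i,1}^- .$$
If $g_i$ is the indicator function of an event, then $N_i$ measures how far Theorem \ref{qfkg}
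fails for $g_j$ and $g_k$ after conditioning on this event or on its complement.

\begin{thm}\label{main}
Let $g_1,g_2,g_3:L\to[0,1]$ be comonotone. Then
\begin{equation}\label{A}
E(g_1)\cdot E(g_2)+N_1+N_2\ \ll\ E(1)\cdot E(g_1g_2),
\end{equation}
and
\begin{equation}\label{B}
E(g_1g_2\bar g_3)\cdot E(\bar g_1\bar g_2g_3)+N_1+N_2+N_3\ \ll\
E(g_1g_2g_3)\cdot E(\bar g_1\bar g_2\bar g_3).
\end{equation}
\end{thm}

Theorem \ref{qfkg} follows from (\ref{A}) by scaling $g$ and $h$ and discarding $N_1+N_2$.
For an example, let $L=2^{\{1,2\}}$ with its rank function and $\mu\equiv1$. Let $g_1$ and $g_3$ be the
two coordinates, and $g_2=\max(g_1,g_3)$. Then $\Phi(g_1,g_2)=q+q^2$ and $N_2=q^2$.

The proof has two ingredients. The first shows that a quadratic $q$-inequality holds for all
weights exactly when an unweighted inequality holds for complementary pairs of sets.

Let $Q$ be a finite poset. For an order-preserving map $\tau:L\to Q$ and $a\in Q$, let $P_a$
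be the polynomial $E(f)$, where $f$ is the indicator function of $\tau^{-1}(a)$. A real
quadratic form $F$ in variables $z_a$, $a\in Q$, is {\em valid} if $0\ll F(P)$ for all $L$,
$\mu$ and $\tau$, with $r$ the rank function. A {\em test of size $n$} is an order-preserving
map $\tau:2^V\to Q$ with $|V|=n$. It defines a linear functional on quadratic forms by
$$\langle z_az_b,\tau\rangle\defeq\#\{X\subseteq V:\ \tau(X)=a,\ \tau(X^c)=b\},$$
where $X^c=V\setminus X$.

\begin{prop}\label{transfer}
A form $F$ is valid if and only if $\langle F,\tau\rangle\ge0$ for all tests $\tau$. In that
case $0\ll F(P)$ holds for every modular function $r$.
\end{prop}

\begin{proof}
Suppose that $F$ is valid, and let $\tau$ be a test on $V=\{1,\ldots,n\}$. Take disjoint sets
$W_i$ with $|W_i|=3^i$, and let $L$ consist of all subsets of their union. Let $\mu$ be the
indicator function of the sublattice of unions of sets $W_i$, and map $Y\in L$ to
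$\tau(\{i:W_i\subseteq Y\})$. Since ternary expansions are unique, the coefficient of $F(P)$
in degree $\sum 3^i$ is $\langle F,\tau\rangle$. So this number is nonnegative.

Conversely, suppose that $F=\sum K(a,b)z_az_b$ passes all tests, and let $L,\mu,r,\tau$ be
given. Then
$$F(P)=\sum_{x,y\in L}K(\tau(x),\tau(y))\,\mu(x)\mu(y)\,q^{r(x)+r(y)}.$$
Following \cite{Bj}, we collect the terms with given $u=x\wedge y$ and $v=x\vee y$. They all
have degree $r(u)+r(v)$. They correspond to the pairs $(x,x^c)$, where $x$ runs through the
Boolean lattice $B$ of complemented elements of the interval $[u,v]$. It is thus enough to
show that
\begin{equation}\label{fiber}
\sum_{x\in B}K(\tau(x),\tau(x^c))\,\nu(x)\ge0,\qquad\mbox{where }\nu(x)\defeq\mu(x)\mu(x^c).
\end{equation}

The function $\nu$ is log-supermodular and $\nu(x)=\nu(x^c)$. Its support is therefore closed
under meets, joins and complements. Passing to the support (if nonempty) and scaling, we may
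assume that $\nu$ is a strictly positive probability measure on $B=\{0,1\}^n$.

\medskip\noindent
{\bf Claim.} {\em For all large $m$ there is an order-preserving map $\pi_m:2^{V_m}\to B$,
with $V_m$ finite, that commutes with complementation. These maps can be chosen so that the
images of the uniform measures converge to $\nu$.}
\medskip

Given the Claim, $\tau\circ\pi_m$ is a test, and the sum (\ref{fiber}) is the limit of the
nonnegative numbers $2^{-|V_m|}\langle F,\tau\circ\pi_m\rangle$.

To prove the Claim we sample the coordinates one at a time. This construction is well known,
see \cite[Footnote 1]{Kahn} and \cite{Gla}. What matters here is that it respects complements.
Let $p_i(x_1,\ldots,x_{i-1})$ be the conditional $\nu$-probability that $x_i=1$, given the
earlier coordinates. It is increasing in each $x_j$. This is the FKG inequality for the
functions $x_i$ and $x_j$, on the subcube where the other earlier coordinates are fixed. The
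symmetry of $\nu$ gives
\begin{equation}\label{sym}
p_i(1-x_1,\ldots,1-x_{i-1})=1-p_i(x_1,\ldots,x_{i-1}).
\end{equation}
For $\xi\in[0,1]^n$ define $x=\pi(\xi)\in B$ recursively by
$$x_i=1\quad\Longleftrightarrow\quad \xi_i>1-p_i(x_1,\ldots,x_{i-1}).$$
Then $\pi$ is order-preserving, and $\pi^{-1}(x)$ is a box of volume $\nu(x)$. If no $\xi_i$
equals one of the finitely many values of $1-p_i$, then (\ref{sym}) shows that
$\pi(1-\xi)=\pi(\xi)^c$.

Now let $V_m=\{1,\ldots,n\}\times\{1,\ldots,m\}$, and for $X\subseteq V_m$ put
$$\xi_i(X)\defeq2^{-m-1}+\sum_{j:\,(i,j)\in X}2^{-j},\qquad \pi_m(X)\defeq\pi(\xi(X)).$$
We have $\xi(X^c)=1-\xi(X)$. Each $\xi_i(X)$ is an odd multiple of $2^{-m-1}$, so for large $m$
the exceptional values are avoided. The points $\xi(X)$ are the centers of the dyadic cubes of
side $2^{-m}$, so the proportion of them in a box tends to its volume. This proves the Claim.
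\end{proof}

The second ingredient is a counting lemma. For constant $\theta$ it is a form of the
Marica--Sch\"onheim inequality \cite{MS}. The proof is a triangularity argument of a familiar
kind; for linear algebra in connection with that inequality see Aharoni and Holzman \cite{AH}.
Let $e_Z(Y)$ be $1$ if $Z\subseteq Y$ and $0$ otherwise.

\begin{lem}\label{sets}
Let $\cS,\cD\subseteq2^V$, with $\cD$ closed under taking subsets, and let $\theta:\cS\to\R$ be
increasing. Suppose that $Y\setminus X\in\cD$ for all $X,Y\in\cS$ with $\theta(X)\le\theta(Y)$.
Then, over any field, the $e_Z$ with $Z\in\cD$ span the space of functions on $\cS$. In
particular, $|\cS|\le|\cD|$.
\end{lem}

\begin{proof}
List $\cS$ by increasing $\theta$, breaking ties by increasing cardinality. Then no member is a
subset of an earlier one. For $X\in\cS$ let
$$f_X\defeq\sum_{Z\in\cD,\ Z\cap X=\emptyset}(-1)^{|Z|}e_Z .$$
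If $Y=X$, or if $Y$ comes after $X$, then all subsets of $Y\setminus X$ lie in $\cD$. Hence
$f_X(Y)=\sum_{Z\subseteq Y\setminus X}(-1)^{|Z|}$, which is $1$ in the first case and $0$ in the
second. So the matrix $(f_X(Y))$ is unitriangular.
\end{proof}

We now combine the two. Let $Q$ be a finite lattice, and order $Q\times Q$ by
$$(a,b)\le(a',b')\quad\Longleftrightarrow\quad a\le a'\mbox{ and }b\ge b'.$$
Put $(a,b)^*\defeq(b,a)$. For $S\subseteq Q\times Q$ write
$[S]\defeq\sum_{(a,b)\in S}P_aP_b$.

\begin{prop}\label{ordered}
Let $\tau:L\to Q$ be order-preserving. Let $S,U\subseteq Q\times Q$, with $U$ closed upwards,
and let $\theta:S\to\R$ be increasing. Suppose that
$$s\vee t^*\in U\quad\mbox{for all $s,t\in S$ with $\theta(s)\le\theta(t)$.}$$
Then $[S]\ll[U]$.
\end{prop}

\begin{proof}
By Proposition \ref{transfer} it suffices to consider a test $\tau:2^V\to Q$ and to prove that
$|\omega^{-1}(S)|\le|\omega^{-1}(U)|$, where $\omega(X)\defeq(\tau(X),\tau(X^c))$. The map
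$\omega$ is order-preserving, so
$$\omega((Y\setminus X)^c)=\omega(X\cup Y^c)\ge\omega(X)\vee\omega(Y)^*.$$
Lemma \ref{sets} therefore applies to $\cS=\omega^{-1}(S)$, $\cD=\{Z:\omega(Z^c)\in U\}$ and
$\theta\circ\omega$.
\end{proof}

The gain over the four functions theorem is that nothing is required of the pairs with
$\theta(s)>\theta(t)$.

\begin{proof}[Proof of Theorem \ref{main}]
Passing to the dual lattice if necessary, we may take the $g_i$ to be increasing. For
$\si\subseteq\{1,2,3\}$ put
\begin{equation}\label{atoms}
P_\si\defeq E\Big(\prod_{i\in\si}g_i\prod_{i\notin\si}\bar g_i\Big).
\end{equation}
Everything in the theorem is determined by these eight polynomials.

We may also assume that the $g_i$ take only the values $0$ and $1$. Indeed, let
$0=c_0<\cdots<c_l=1$ include all their values, and let $C$ be the chain $\{1,\ldots,l\}$ with
the reversed order. Give $(x,j_1,j_2,j_3)\in L\times C^3$ the weight
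$\mu(x)\prod_i(c_{j_i}-c_{j_i-1})$ and the exponent $r(x)$. These are log-supermodular and
modular, respectively. The indicator functions of the three events $g_i(x)\ge c_{j_i}$ are
increasing, and they give the same polynomials $P_\si$.

Thus the $P_\si$ come from the order-preserving map $\tau(x)=\{i:g_i(x)=1\}$ to
$Q=2^{\{1,2,3\}}$. We encode $(\si,\si')\in Q\times Q$ as a word of three letters. Its $i$th
letter is
$$+\ \mbox{ if }i\in\si\setminus\si',\qquad -\ \mbox{ if }i\in\si'\setminus\si,\qquad
1\ \mbox{ if }i\in\si\cap\si',\qquad 0\ \mbox{ otherwise.}$$
Words are compared letter by letter, with $-$ least, $+$ greatest, and $0,1$ incomparable. The
operation $s\mapsto s^*$ exchanges $+$ and $-$, and $[s]=[s^*]$. A set of letters in a position
stands for all choices from that set, and $\bullet$ is the set of all four letters.

Fix $T_1,T_2,T_3\subseteq\{0,1\}$ and let $D_i\defeq\sum_{t\in T_i}D_{i,t}$. Since
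$$D_{i,1}=P_{123}P_i-P_{ij}P_{ik},\qquad D_{i,0}=P_{jk}P_\emptyset-P_jP_k,$$
we have
\begin{align*}
D_1&=[T_1,+,+]-[T_1,+,-], & D_2&=[+,T_2,+]-[+,T_2,-],\\
D_3&=[+,+,T_3]-[+,-,T_3], & \Phi(g_1,g_2)&=[+,+,\bullet]-[+,-,\bullet].
\end{align*}
In any given degree, $N_i$ agrees with $-D_i$ for a suitable choice of $T_i$. So it is enough
to prove, for all choices, that
\begin{align}
0&\ll\Phi(g_1,g_2)+D_1+D_2,\label{A2}\\
0&\ll[+,+,+]-[+,+,-]+D_1+D_2+D_3.\label{B2}
\end{align}

For (\ref{A2}) take
\begin{align*}
S&=(+,-,\bullet)\cup(+,T_2,-)\cup(T_1,-,+),\\
U&=(+,+,\bullet)\cup(+,T_2,+)\cup(T_1,+,+).
\end{align*}
Then $U$ is closed upwards, and $[U]-[S]$ is the right side of (\ref{A2}). Let $\theta(s)$ be
$-1$ if the last letter of $s$ is $-$, let it be $1$ if that letter is $+$, and $0$ otherwise.
The following table gives a lower bound for $s\vee t^*$.
$$\begin{array}{c|ccc}
 & t\in(+,-,\bullet) & t\in(+,T_2,-) & t\in(T_1,-,+)\\ \hline
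s\in(+,-,\bullet) & (+,+,\bullet) & (+,T_2,+) & (+,+,\bullet)\\
s\in(+,T_2,-) & (+,+,\bullet) & (+,T_2,+) & (+,+,-)\\
s\in(T_1,-,+) & (T_1,+,+) & (T_1,T_2,+) & (T_1,+,+)
\end{array}$$
The only entry outside $U$ is $(T_1,T_2,+)$, and there $\theta(s)>\theta(t)$. So Proposition
\ref{ordered} gives (\ref{A2}).

For (\ref{B2}) let $U_i=T_i\cup\{+\}$ and $U=(U_1,U_2,U_3)$, which is closed upwards. Let $S$
be the union of
$$S_3=(U_1,U_2,-),\quad S_2=(U_1,-,T_3),\quad S_1=(-,T_2,T_3),\quad S_0=(T_1,T_2,T_3),$$
and put $\theta=-j$ on $S_j$. For $j\ge1$, a word of $S$ lies in $S_j$ exactly when its $j$th
letter is $-$. This property passes to smaller words, so $\theta$ is increasing.

Let $s\in S_j$ and $t\in S_l$ with $l\le j$. For $i\ne j$ the $i$th letter of $s$ lies in $U_i$.
If $j\ge1$, then the $j$th letter of $t^*$ is $+$ when $l=j$, and lies in $T_j$ when $l<j$.
Hence $s\vee t^*\in U$, and $[S]\ll[U]$.

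Finally, $U$ is the disjoint union of $(U_1,U_2,+)$, $(U_1,+,T_3)$, $(+,T_2,T_3)$ and $S_0$.
In $[U]-[S]$ the words with at least two letters in $\{0,1\}$ cancel, because $[s]=[s^*]$.
What remains is the right side of (\ref{B2}).
\end{proof}

\section{The complete list for three functions}

In this section $Q=2^{\{1,2,3\}}$. By Proposition \ref{transfer} and the reduction made in the
last proof, a form is valid precisely when it has nonnegative coefficients on the polynomials
(\ref{atoms}) for all comonotone $g_1,g_2,g_3:L\to[0,1]$. For $\{i,j,k\}=\{1,2,3\}$ put
$$w\defeq z_\emptyset z_{123},\qquad m_i\defeq z_iz_{jk},$$
$$d_{i,0}\defeq z_\emptyset z_{jk}-z_jz_k,\qquad d_{i,1}\defeq z_iz_{123}-z_{ij}z_{ik}.$$
For a triple $T=(T_1,T_2,T_3)$ of subsets of $\{0,1\}$ let
$d_T\defeq\sum_i\sum_{t\in T_i}d_{i,t}$. Theorem \ref{main}, applied to the three functions in
every order, says that the following forms are valid:
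\begin{align*}
A_{k,T}&\defeq w+m_k-m_i-m_j+d_T&&(T_k=\{0,1\}),\\
B_{k,T}&\defeq w-m_k+d_T&&(T\mbox{ arbitrary}).
\end{align*}

\begin{thm}\label{complete}
For a quadratic form $F$ in the eight variables $z_\si$ the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is valid;
\item[(ii)] $\langle F,\tau\rangle\ge0$ for all tests $\tau$ of size at most $3$;
\item[(iii)] $F$ is a nonnegative linear combination of monomials and of the forms $A_{k,T}$
and $B_{k,T}$.
\end{enumerate}
In {\rm(iii)} the $12$ forms $B_{k,T}$ with $T_i=T_j=\{0,1\}$ can be omitted. None of the other
$228$ forms $A_{k,T}$, $B_{k,T}$ can.
\end{thm}

\begin{proof}
Theorem \ref{main} and Proposition \ref{transfer} give (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii).
Let $\la$ be a linear functional that is nonnegative on all the forms listed in (iii). By
Farkas' lemma, (ii) $\Rightarrow$ (iii) will follow if we write $\la$ as a nonnegative
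combination of tests of size at most $3$.

Let $(a|b)$ be the functional that extracts the coefficient of $z_az_b$. Thus $\la$ assigns a
nonnegative weight to each $(a|b)$. Tests of size $0$ and $1$ give all $(a|b)$ with $a,b$
comparable. Tests of size $2$ give
\begin{equation}\label{size2}
(a|b)+(c|c'),\qquad\mbox{for $a,b$ incomparable and }c'\le a,b\le c.
\end{equation}
We use three tests of size $3$: the identity map of $Q$, the identity altered by
$3\mapsto\emptyset$, and the identity altered by $12\mapsto123$. They give
\begin{equation}\label{size3}
(123|\emptyset)+(1|23)+(2|13)+\gamma,\qquad \gamma=(12|3),\ (12|\emptyset),\ (123|3),
\end{equation}
respectively.

There are nine incomparable pairs in $Q$. Six are the negative terms of the $d_{i,t}$, and the
others are the $m_i$. We must remove their weight by subtracting multiples of (\ref{size2}) and
(\ref{size3}), keeping all weights nonnegative.

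We write $w,m_i,d_{i,t}$ also for the values of $\la$ on these forms. By symmetry assume that
$m_1\ge m_2\ge m_3$. Put
$$w'\defeq w-\sum_{i,t}\max(-d_{i,t},0),\qquad\rho\defeq\max(d_{3,0},0)+\max(d_{3,1},0).$$
Nonnegativity of $\la$ on all $B_{1,T}$ and all $A_{3,T}$ means that
\begin{equation}\label{budget}
w'\ \ge\ \max(m_1,\ m_1+m_2-m_3-\rho).
\end{equation}

First treat each $d_{i,t}$ by means of (\ref{size2}). Remove as much as possible of its negative
term together with its positive term, and the rest together with $(123|\emptyset)$. This leaves
weight $w'$ on $(123|\emptyset)$, and total weight $\rho$ on $(12|\emptyset)$ and $(123|3)$.

Next subtract $m_3$ times the first functional in (\ref{size3}). Then subtract multiples of the
other two, of total amount $e\defeq\min(m_2-m_3,\rho)$. Weights $m_1-m_3-e$ and $m_2-m_3-e$ are
left on $(1|23)$ and $(2|13)$, and we remove them together with $(123|\emptyset)$ by
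(\ref{size2}). The weight of $(123|\emptyset)$ spent in this paragraph is
$$m_1+m_2-m_3-e=\max(m_1,\ m_1+m_2-m_3-\rho),$$
which is available by (\ref{budget}). This proves the equivalence.

If $T_i=T_j=\{0,1\}$, then $2B_{k,T}=A_{i,T}+A_{j,T}$. For each of the remaining $48+180$ forms
we give a functional that is negative on it and nonnegative on everything else in (iii). A
functional that is nonnegative on monomials can have arbitrary values $d_{i,t}$ and arbitrary
nonnegative values $w,m_i$. By symmetry let $k=3$. Put $d_{i,t}=-2$ for $t\in T_i$, and
$d_{i,t}=2$ otherwise. Then $d_{T'}\ge d_T+2$ whenever $T'\ne T$. For $A_{3,T}$ take
$$w=3-d_T,\qquad(m_1,m_2,m_3)=(2,2,0).$$
For $B_{3,T}$, where we may assume that $T_1\ne\{0,1\}$, take
$$w=1-d_T,\qquad(m_1,m_2,m_3)=(0,1,2).$$
In each case the chosen form has value $-1$ and the others have nonnegative values. In the
second case, note that every $A_{1,T'}$ has $T'\ne T$.
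\end{proof}

The theorem allows a precise comparison with earlier inequalities. The tests span the dual
space, so the cone of valid forms is pointed, and each of the $228$ forms spans an extreme ray.
Such a form is a sum of other valid forms only in the trivial way. Take for instance the form
for $\Phi(g_1,g_2)+D_{1,1}+D_{2,1}$, which is
\begin{multline*}
(z_{12}+z_{123})(z_\emptyset+z_3-z_{13}-z_{23})\\
-(z_1+z_{13}-z_{123})(z_2+z_{23}-z_{123})+z_{123}^2 .
\end{multline*}
It has rank $5$. A four functions inequality \cite{Chr,CP} among linear combinations of the
$P_\si$ is a difference of two products, and so has rank at most $4$. The inequalities of
\cite{GZ} come from kernels $K$ whose mixed differences
$K(a,b)+K(a',b')-K(a,b')-K(a',b)$, for $a\le a'$ and $b\le b'$, all have the same sign. For our
form they have opposite signs at $(a,a',b,b')=(\emptyset,1,12,123)$ and $(3,13,3,23)$.

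\section{Faces of intersections of simplicial complexes}

For a simplicial complex $\De\subseteq2^V$ write $f_\De=\sum_{x\in\De}q^{|x|}$. Bj\"orner
\cite{Bj} deduced from Theorem \ref{qfkg} that
\begin{equation}\label{fvec}
f_\De\, f_\Ga\ \ll\ (1+q)^{|V|}f_{\De\cap\Ga},
\end{equation}
which refines an inequality of Kleitman \cite{Kle}. Both parts of the next result reduce to
(\ref{fvec}) when $\Si=2^V$.

\begin{cor}\label{three}
For simplicial complexes $\De,\Ga,\Si\subseteq2^V$,
\begin{align*}
f_\De f_\Ga+f_{\De\cap\Ga}(f_{\De\cap\Si}+f_{\Ga\cap\Si})
&\ll(1+q)^{|V|}f_{\De\cap\Ga}+(f_\De+f_\Ga)f_{\De\cap\Ga\cap\Si},\\
f_{\De\cap\Ga}f_\Si+f_{\De\cap\Si}f_{\Ga\cap\Si}
&\ll\big((1+q)^{|V|}+f_\Si\big)f_{\De\cap\Ga\cap\Si}.
\end{align*}
\end{cor}

\begin{proof}
These are (\ref{A2}) and (\ref{B2}) with all $T_i=\{1\}$, for $L=2^V$, $\mu\equiv1$, and the
indicator functions of the three complexes.
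\end{proof}

Inequality (\ref{fvec}) compares the face numbers of the joins $\De*\Ga$ and
$2^V*(\De\cap\Ga)$. Lemma \ref{sets} turns it into a statement about representations.

\begin{thm}
Let a group $G$ act on $V$, preserving $\De$ and $\Ga$. Then, over any field and for every $i$,
the permutation module on the $i$-dimensional faces of $\De*\Ga$ is a quotient of the
permutation module on the $i$-dimensional faces of $2^V*(\De\cap\Ga)$.
\end{thm}

\begin{proof}
A face of a join is a pair of faces. Send $(z',z)\in2^V\times(\De\cap\Ga)$ to the sum of all
$(x,y)\in\De\times\Ga$ such that
$$x\cap y=z\cap z',\qquad x\cup y=z\cup z',\qquad z\subseteq x.$$
This linear map is $G$-equivariant and preserves dimension. It splits into blocks indexed by
$u=x\cap y$ and $v=x\cup y$. The matrix of a block is $(e_Z(X))$, where $X$ and $Z$ run through
\begin{align*}
\cS&=\{X\subseteq v\setminus u:\ u\cup X\in\De,\ v\setminus X\in\Ga\},\\
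\cD&=\{Z\subseteq v\setminus u:\ u\cup Z\in\De\cap\Ga\}.
\end{align*}
Here $Y\setminus X\in\cD$ for all $X,Y\in\cS$, so each block is surjective by Lemma \ref{sets}.
\end{proof}

\section{More than three functions}

There is an infinite family of lattices $Q$ for which the valid forms can also be listed. Let
$R$ be a finite rooted tree, ordered so that the root is least, and let $Q$ be $R$ with a top
element $\ho$ added. Write $a\parallel b$ if $a$ and $b$ are incomparable.

\begin{thm}\label{tree}
For every order-preserving map $\tau:L\to Q$ and every order ideal $J$ of $R$,
$$\sum_{\{a,b\}:\ a\parallel b,\ a\wedge b\in J}P_aP_b\ \ll\ P_{\ho}\cdot\sum_{c\in J}P_c .$$
Every valid form for $Q$ is a nonnegative combination of these and of monomials.
\end{thm}

When $R$ is a star, $J$ is its root and $q=1$, this is the inequality of Gladkov \cite{Gla}.

\begin{proof}
Compose $\tau$ with the map that sends each $a\in R\setminus J$ to the least element of
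$R\setminus J$ below it. This changes neither side, so we may assume that all vertices outside
$J$ are leaves. Then the sum on the left is over all incomparable pairs.

Number the vertices in postorder. Thus, for each $c$, the vertices $a\ge c$ of $R$ receive
consecutive numbers, with $c$ last. Let $U=\{\ho\}\times R$. Let $S$ consist of two kinds of
pairs, each with an associated vertex $c$:
\begin{enumerate}
\item[(i)] the pairs $(a,b)$ with $a\parallel b$ and $a$ numbered before $b$, where $c\le a$ is
the vertex that covers $a\wedge b$;
\item[(ii)] the pairs $(a,\ho)$ with $a\in R\setminus J$, where $c=a$.
\end{enumerate}
Let $\theta$ be the number of $c$. The desired inequality is $[S]\ll[U]$, and we check the
hypotheses of Proposition \ref{ordered}. Let $s=(a,b)$ and $t=(a',b')$ in $S$ have associated
vertices $c$ and $c'$.

Suppose that $s\le t$. If $b=\ho$, then $a$ is a leaf, so $c'\le a'=a=c$ and
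$\theta(s)\le\theta(t)$. If $b\ne\ho$, then $b'\le b$ and $b'\not\le a'$ force $b'>a\wedge b$.
Hence $a'\wedge b'=a\wedge b$ and $c'=c$. So $\theta$ is increasing.

Suppose next that $\theta(s)\le\theta(t)$. We have $s\vee t^*=(a\vee b',b\wedge a')$ and
$b\wedge a'\in R$, so we need only $a\vee b'=\ho$. We may assume that $b'\ne\ho$. The number of
$a$ is at most $\theta(s)$, while every vertex comparable to $b'$ has a number greater than
$\theta(t)$. Therefore $a\parallel b'$, and $a\vee b'=\ho$.

For the last assertion, let $\la$ be a functional that is nonnegative on the listed forms. Link
each incomparable pair $(a|b)$ to all $(\ho|c)$ with $c\le a\wedge b$. The neighbors of any set
of incomparable pairs are indexed by an order ideal $J$ that contains all their meets. So the
listed inequalities give Hall's condition for the weights $\la$. By the supply--demand theorem,
the weight of all incomparable pairs can be removed using the functionals (\ref{size2}). We
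conclude by Farkas' lemma, as in Theorem \ref{complete}.
\end{proof}

Theorem \ref{complete} might suggest that for $d$ functions it is enough to use tests of size
at most $d$. The following result shows that this is false for all $d\ge5$.

\begin{prop}\label{grid}
For $Q=2^{\{1,\ldots,d\}}$, $d\ge2$, there is a quadratic form that passes all tests of size
less than $\lfloor d^2/4\rfloor$ but is not valid.
\end{prop}

\begin{proof}
A test is now a list of $d$ upward closed families in $2^V$. Call $v$ {\em pivotal} for such a
family $A$ at $X\not\ni v$ if $X\notin A$ and $X\cup v\in A$. Call $v$ {\em essential} if it is
pivotal at some $X$.

For two families $A,A'$ and $W\subseteq V$ let $c(W)=\#\{X\in A:X\triangle W\in A'\}$. If
$v\notin W$, then $c(W)-c(W\cup v)$ counts the sets $X$ such that $v$ is pivotal for $A$ at $X$
and for $A'$ at $X\triangle W$. It follows that $c(\emptyset)-c(V)\ge0$, with equality if and
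only if no element is essential for both families. Both $c(\emptyset)$ and $c(V)$ are values of
the test on fixed quadratic forms.

Let $a=\lfloor d/2\rfloor$ and $b=d-a$. Let $\tau_0$ be the test on the cells of an $a\times b$
grid with families
$$A_i=\{X:X\mbox{ contains row }i\},\qquad A'_j=\{X:X\mbox{ contains column }j\}.$$
Suppose that the functional of $\tau_0$ is a positive combination of functionals of tests. In at
least one of these tests all $d$ families are nonempty, since this is so for $\tau_0$. A form that is
nonnegative on all tests and vanishes on $\tau_0$ must vanish on this test too. So in this test
no element is essential for two of the $A_i$, or for two of the $A'_j$. Moreover, no $X\in A_i$
has $X^c\in A'_j$.

Taking for $X$ the set of essential elements of $A_i$, we see that $A_i$ and $A'_j$ share an
essential element. These $ab$ elements are distinct, so the test has size at least $ab$. Thus
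$\tau_0$ lies outside the finitely generated cone spanned by the tests of size less than
$ab=\lfloor d^2/4\rfloor$. A separating hyperplane gives the required form.
\end{proof}

\section{Remarks}

{\bf 1.} Since Theorem \ref{main} asks no more of $L$ and $\mu$ than Theorem \ref{qfkg} does, the other
applications in \cite{Bj} are sharpened as well. Corollary \ref{three} holds for the
Poincar\'e polynomials of three Schubert varieties in a minuscule Grassmannian, with the
Poincar\'e polynomial of the Grassmannian in place of $(1+q)^{|V|}$. By truncation, Theorem
\ref{main} holds for the series on Young's lattice considered there, including those for
poissonized Plancherel measure.

\medskip
{\bf 2.} Theorem \ref{complete} concerns inequalities that are quadratic and hold
coefficientwise. It does not settle Sahi's conjecture \cite{Sah}, whose first open case is the
cubic inequality
$$E(1)\sum_{i}E(g_i)E(g_jg_k)\ \le\ 2E(1)^2E(g_1g_2g_3)+E(g_1)E(g_2)E(g_3)$$
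at $q=1$. In fact it shows that no valid quadratic forms in the eight $P_\si$ can imply this
inequality. The numbers $P_\emptyset=3$, $P_i=0$, $P_{ij}=P_{123}=1$ satisfy (\ref{A}) and
(\ref{B}), but for them the two sides above are $126$ and $125$.

\medskip
{\bf 3.} Proposition \ref{transfer} describes the valid forms for any number of functions, but
by infinitely many conditions. We have not been able to decide whether finitely many suffice.

{\bf Question:} For each $d\ge4$, is there a number $n(d)$ such that every form for
$Q=2^{\{1,\ldots,d\}}$ that passes all tests of size at most $n(d)$ is valid?

By Proposition \ref{grid}, such a number is at least $\lfloor d^2/4\rfloor$.

\end{document}
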